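# Complex twistor spaces of compact homogeneous spaces of arbitrary rank and metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero set of the Nijenhuis tensor on the twistor space of a compact homogeneous space $G/H$, for the canonical connection and any invariant metric. This was known for symmetric spaces, and for normal metrics when $\operatorname{rk}G=\operatorname{rk}H$. We prove that every $G$-orbit in the zero set is a complex manifold, namely a holomorphic torus bundle over a flag manifold, and we describe all components. In equal rank the zero set does not depend on the metric. In unequal rank it can have any singularity defined over $\mathbb Z$. We compute it for the outer 3-symmetric spaces.

## 1. Introduction

### Setting

Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup, with $M=G/H$ of dimension $2d$. Then $\operatorname{rk}G-\operatorname{rk}H=2r$ is even. Fix an $\operatorname{Ad}G$-invariant inner product $q$ on $\mathfrak g$ and put $\mathfrak m=\mathfrak h^\perp$. The canonical connection $\nabla$ of $\mathfrak g=\mathfrak h\oplus\mathfrak m$ has torsion $-[X,Y]_{\mathfrak m}$ and curvature $-\operatorname{ad}[X,Y]_{\mathfrak h}$.

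Let $g$ be **any** $G$-invariant metric on $M$. It is $\nabla$-parallel, and it is called *normal* if $g=q|_{\mathfrak m}$. We extend $g$ and $q$ complex-bilinearly. The symbol $\perp$ always refers to $q$.

We identify a complex structure on a real vector space $V$ with its $(0,1)$-space, a subspace $\mathfrak a$ with $V_{\mathbb C}=\mathfrak a\oplus\bar{\mathfrak a}$. The twistor space of $(M,g)$ is $G\times_H\mathcal I$, where $\mathcal I\cong O(2d)/U(d)$ is the projective variety of maximal $g$-isotropic subspaces of $\mathfrak m_{\mathbb C}$. The connection $\nabla$ gives it an almost complex structure $\mathcal J$, which is tautological on horizontal spaces and is the complex structure of $\mathcal I$ on fibres.

By O'Brian and Rawnsley [OR] (see also [Bu, §§4–5]), the zero set of the Nijenhuis tensor of $\mathcal J$ is $\mathcal Z=G\times_HZ$, where
$$
Z=\{\mathfrak n\in\mathcal I:\ [\mathfrak n,\mathfrak n]_{\mathfrak m}\subset\mathfrak n,\quad [[\mathfrak n,\mathfrak n]_{\mathfrak h},\mathfrak n]\subset\mathfrak n\}.\tag{1}
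$$
This is a projective variety, stable under the complexification $H_{\mathbb C}$. All varieties carry their reduced structure and may be reducible.

### Previous results

* Burstall and Rawnsley [BR] determined $\mathcal Z$ for inner symmetric spaces. In compact type it is a finite union of flag manifolds.
* Burstall, Gutt and Rawnsley [BGR] determined $\mathcal Z$ for even-dimensional symmetric spaces of compact or noncompact type, including the outer ones.
* Butruille [Bu, Theorem 1.1 and §5] allowed torsion. For $G$ semisimple, $g$ normal and $r=0$, he proved that $\mathfrak n\in Z$ exactly when $\mathfrak n+[\mathfrak n,\mathfrak n]$ is the nilradical of a parabolic subalgebra. The orbits in $\mathcal Z$ are then complex flag manifolds. The outer 3-symmetric spaces fall outside his theorem.

Compact homogeneous complex manifolds themselves are well understood, by Samelson, Wang and Tits [Sa, W, T]; see [La] for a recent account. That theory applies to an orbit in $\mathcal Z$ only once its fibre is known to be complex. A complex fibre is also a hypothesis in the twistor theory of $G$-structures [AG]. The main point of this paper is that it follows from (1).

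### New results

Call a Borel subalgebra $\mathfrak b\subset\mathfrak g_{\mathbb C}$ *adapted* if it contains a Borel subalgebra of $\mathfrak h_{\mathbb C}$. Put $\mathfrak u=[\mathfrak b,\mathfrak b]$. The real space $\mathfrak b\cap\mathfrak m$ then has dimension $2r$ (see §2). For a complex structure $\mathfrak a$ on it, set
$$
\mathfrak n(\mathfrak b,\mathfrak a)=\mathfrak a\oplus(\mathfrak u\cap\mathfrak m_{\mathbb C}).
$$

The first theorem removes Butruille's three hypotheses: equal rank, normality and semisimplicity.

**Theorem A.** *The points of $Z$ are exactly the $g$-isotropic subspaces $\mathfrak n(\mathfrak b,\mathfrak a)$ with $\mathfrak b$ adapted.*

*Every $G$-orbit $G/K\subset\mathcal Z$ is a $\mathcal J$-invariant submanifold on which $\mathcal J$ is integrable. Its fibre $H/K$ over $M$ is a complex flag manifold. It is a holomorphic principal bundle over a flag manifold $G_{\mathbb C}/P$, with structure group a compact complex torus of dimension $r$.*

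To describe the components, fix a maximal torus $S\subset H$ and a Borel subalgebra $\mathfrak b_H\supset\mathfrak s$ of $\mathfrak h_{\mathbb C}$. Let
$$
\mathcal F=\{\text{Borel subalgebras of }\mathfrak g_{\mathbb C}\text{ containing }\mathfrak b_H\},
$$
a nonempty projective variety. The weight $2\rho_{\mathfrak b}|_{\mathfrak s}-2\rho_{\mathfrak b_H}$, where $2\rho$ denotes the sum of the positive roots, is constant on each connected component $C$ of $\mathcal F$. Call it $\lambda_C$, and let $K_C$ be its centralizer in $H$. Finally, let $\mathfrak m_0$ be the space of $S$-fixed vectors in $\mathfrak m$. It is a subalgebra of $\mathfrak g$.

**Theorem B.** *There is an $H$-equivariant isomorphism of varieties*
$$
Z\cong\bigsqcup_C\ H/K_C\times\mathcal P_C,\qquad \mathcal P_C=\{(\mathfrak b,\mathfrak a):\mathfrak b\in C,\ \mathfrak n(\mathfrak b,\mathfrak a)\text{ is }g\text{-isotropic}\},
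$$
*with $H$ acting trivially on $\mathcal P_C$. Hence $\mathcal Z\cong\bigsqcup_C G/K_C\times\mathcal P_C$ as $G$-spaces. Moreover:*

1. *If $g$ is normal, then $\mathcal P_C\cong C\times O(2r)/U(r)$. In particular $Z\ne\emptyset$.*
2. *If $r=0$, then $Z$ is the same set of subspaces for every invariant metric, and $\mathcal Z$ is a disjoint union of exactly $\chi(M)$ flag manifolds.*
3. *In general, $Z\neq\emptyset$ if and only if $(\mathfrak m_0)_{\mathbb C}$ has a $g$-isotropic subalgebra of half its dimension. This always holds if $\mathfrak m_0$ is abelian.*

Although each orbit is well behaved, the space of orbits need not be.

**Theorem C.** *For odd $k$, let $H_k$ be the image of $SU(2)^k$ in $SU\big((\mathbb C^2)^{\otimes k}\otimes\mathbb C^3\big)$. Give $M_k=SU(3\cdot2^k)/H_k$ its normal metric. Let $Y$ be a complex affine variety defined by integer polynomials, and let $y\in Y$. Then for some $k$, the variety $Z$ of $M_k$ has a point whose analytic germ is $(Y,y)$ up to smooth factors.*

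Section 7 contains two applications. We compute $Z$ for the outer 3-symmetric spaces, and we extend a rigidity theorem of [BMGR] to all equal-rank spaces and all invariant metrics.

To prove Theorem A we show that every $H_{\mathbb C}$-orbit in $Z$ is closed. We first treat $S$-fixed points (§3), then points fixed by a subtorus of codimension one (§4). A general lemma then gives all points (§5).

## 2. Preliminaries

For $\mathfrak n\in\mathcal I$, let $\mathfrak h_{\mathfrak n}$ be its stabilizer in $\mathfrak h_{\mathbb C}$, and put
$$\mathfrak e(\mathfrak n)=\mathfrak h_{\mathfrak n}\oplus\mathfrak n.$$
If $\mathfrak n\in Z$, then $\mathfrak e(\mathfrak n)$ is a subalgebra by (1). Conversely, if $\mathfrak h'\oplus\mathfrak n$ is a subalgebra for some $\mathfrak h'\subset\mathfrak h_{\mathbb C}$, then $\mathfrak n\in Z$.

The centralizer of $\mathfrak s$ in $\mathfrak g$ is $\mathfrak s\oplus\mathfrak m_0$. Since $q([\mathfrak m_0,\mathfrak m_0],\mathfrak s)=0$, the space $\mathfrak m_0$ is a subalgebra.

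Let $\mathfrak b$ be adapted. After conjugating by $H$, we may assume $\mathfrak b\supset\mathfrak b_H$. Then $\mathfrak t=\mathfrak b\cap\mathfrak g$ is a maximal abelian subalgebra containing $\mathfrak s$. So $\mathfrak t=\mathfrak s\oplus(\mathfrak b\cap\mathfrak m)$, and $\dim(\mathfrak b\cap\mathfrak m)=2r$.

Since $\mathfrak u=\mathfrak b^\perp$, the projection of $\mathfrak u$ to $\mathfrak h_{\mathbb C}$ is orthogonal to $\mathfrak b_H$. It therefore lies in $[\mathfrak b_H,\mathfrak b_H]\subset\mathfrak u$. Thus $\mathfrak u=[\mathfrak b_H,\mathfrak b_H]\oplus(\mathfrak u\cap\mathfrak m_{\mathbb C})$. It follows that $\mathfrak n(\mathfrak b,\mathfrak a)$ is a complex structure on $\mathfrak m$, and that
$$
\mathfrak b_H\oplus\mathfrak n(\mathfrak b,\mathfrak a)=\mathfrak s_{\mathbb C}\oplus\mathfrak a\oplus\mathfrak u\tag{2}
$$
is a subalgebra. So every $g$-isotropic $\mathfrak n(\mathfrak b,\mathfrak a)$ lies in $Z$. This is the easy half of Theorem A, and is essentially the Samelson–Wang construction.

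The next lemma is classical. We recall the normalizer argument of [T].

**Lemma 1.** *Let $\mathfrak c$ be a compact Lie algebra, and let $\mathfrak n_0\subset\mathfrak c_{\mathbb C}$ be a subalgebra with $\mathfrak c_{\mathbb C}=\mathfrak n_0\oplus\bar{\mathfrak n}_0$. Then $\mathfrak n_0$ contains a complex structure $\mathfrak a$ on some maximal abelian subalgebra $\mathfrak t_0\subset\mathfrak c$.*

*Proof.* We have $\mathfrak c+\mathfrak n_0=\mathfrak c_{\mathbb C}$. So the orbit of $\mathfrak n_0$ under the compact adjoint group is open in its orbit under the complex adjoint group. The two orbits therefore coincide, and the normalizer $\mathfrak p$ of $\mathfrak n_0$ is parabolic. Thus $\mathfrak t_0:=\mathfrak p\cap\mathfrak c$ contains a maximal abelian subalgebra of $\mathfrak c$.

If $Y+\bar Y\in\mathfrak t_0$ with $Y\in\mathfrak n_0\subset\mathfrak p$, then $Y\in\mathfrak p\cap\bar{\mathfrak p}=(\mathfrak t_0)_{\mathbb C}$. Hence $(\mathfrak t_0)_{\mathbb C}=\mathfrak a\oplus\bar{\mathfrak a}$, where $\mathfrak a=\mathfrak n_0\cap(\mathfrak t_0)_{\mathbb C}$ is an ideal. A simple ideal of $(\mathfrak t_0)_{\mathbb C}$ would lie in $\mathfrak a$ or in $\bar{\mathfrak a}$. It would also be stable under conjugation, because $\mathfrak t_0$ is compact. So there is none, and $\mathfrak t_0$ is abelian. ∎

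## 3. Points fixed by the maximal torus

Let $\mathfrak n\in Z$ be $S$-fixed. Then $\mathfrak n_0=\mathfrak n\cap(\mathfrak m_0)_{\mathbb C}$ is a complex structure on $\mathfrak m_0$, and it is a subalgebra by (1). Lemma 1 gives $\mathfrak t_0\subset\mathfrak m_0$ and $\mathfrak a\subset\mathfrak n_0$, **depending only on $\mathfrak n_0$**. The subalgebra $\mathfrak t=\mathfrak s\oplus\mathfrak t_0$ is maximal abelian in $\mathfrak g$.

We regard its root system $\Phi$ as a subset of $\mathfrak t$, so that $X\in\mathfrak t_{\mathbb C}$ acts on $\mathfrak g_\alpha$ by $iq(\alpha,X)$. For $F\subset\Phi$, write $\mathfrak g_F=\bigoplus_{\alpha\in F}\mathfrak g_\alpha$.

A real vector orthogonal to $\mathfrak a$ is also orthogonal to $\bar{\mathfrak a}$. So distinct elements of $\Phi\cup\{0\}$ define distinct weights of $\mathfrak s_{\mathbb C}\oplus\mathfrak a$. Consequently:

$(*)$ *A subspace of $\mathfrak g_{\mathbb C}$ stable under $\mathfrak s_{\mathbb C}\oplus\mathfrak a$ is the sum of a subspace of $\mathfrak t_{\mathbb C}$ and some root spaces. In particular it is $\mathfrak t$-stable.*

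This applies to $\mathfrak e=\mathfrak e(\mathfrak n)$. Since $\mathfrak n\cap\bar{\mathfrak n}=0$, we have $\mathfrak n\cap(\mathfrak t_0)_{\mathbb C}=\mathfrak a$. Hence
$$
\mathfrak e=\mathfrak s_{\mathbb C}\oplus\mathfrak a\oplus\mathfrak g_E
$$
for a closed subset $E\subset\Phi$. Put $E^0=E\cap-E$ and $E^1=E\setminus E^0$. Then
$$
\mathfrak s_{\mathbb C}\oplus\mathfrak g_{E^0}=\mathfrak e\cap\bar{\mathfrak e}=\mathfrak h_{\mathfrak n}\cap\overline{\mathfrak h_{\mathfrak n}}\subset\mathfrak h_{\mathbb C}.\tag{3}
$$
As $\mathfrak n$ is orthogonal to this space,
$$
\mathfrak n=\mathfrak a\oplus\mathfrak n'\quad\text{with}\quad\mathfrak n'\subset\mathfrak g_{E^1}.\tag{4}
$$

**Proposition 2.**

*(a) The set $E$ is parabolic: $E\cup-E=\Phi$.*

*(b) Let $\mathfrak f$ be a $\mathfrak t$-stable subalgebra with $\mathfrak n\subset\mathfrak f\subset\mathfrak e$, and let $\mu$ be the sum of its roots. Then $q(\mu,\alpha)>0$ for all $\alpha\in E^1$.*

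*(c) For any positive system contained in $E$, the corresponding Borel subalgebra $\mathfrak b$ is adapted, and $\mathfrak u=(\mathfrak u\cap\mathfrak h_{\mathbb C})\oplus\mathfrak n'$. Thus $\mathfrak n=\mathfrak n(\mathfrak b,\mathfrak a)$. The $H_{\mathbb C}$-orbit of $\mathfrak n$ is closed.*

*Proof.* Let $\mathfrak f$ be as in (b), with root set $F$. We first show that
$$
\alpha\in\Phi\setminus F\ \Longrightarrow\ -\alpha\in E.\tag{5}
$$
Put $N=(\mathfrak t_0)_{\mathbb C}\oplus\mathfrak n'$, so that $\mathfrak m_{\mathbb C}=N\oplus\overline{\mathfrak n'}$. By (4), $\mathfrak n'\perp N$. Counting dimensions gives $N^\perp\cap\mathfrak m_{\mathbb C}=\mathfrak n'$.

Take $\alpha\notin F$ and $X\in\mathfrak g_{-\alpha}$. Then $X\perp\mathfrak f+\mathfrak t_{\mathbb C}$. In particular $X_{\mathfrak m}\perp N$, so $X_{\mathfrak m}\in\mathfrak n'$. Since $\mathfrak f=(\mathfrak f\cap\mathfrak h_{\mathbb C})\oplus\mathfrak n$, we also have $X_{\mathfrak h}\perp\mathfrak f$. Now $[\mathfrak n,N]\subset\mathfrak f$, so
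$$q([X_{\mathfrak h},\mathfrak n],N)=q(X_{\mathfrak h},[\mathfrak n,N])=0.$$
Thus $[X_{\mathfrak h},\mathfrak n]\subset\mathfrak n'$, and $X_{\mathfrak h}\in\mathfrak h_{\mathfrak n}$. Hence $X\in\mathfrak e$, which proves (5).

(a) Take $\mathfrak f=\mathfrak e$ in (5). As for any parabolic set, the positive systems contained in $E$ are then the unions of $E^1$ with a positive system of $E^0$.

(b) By (5), $E^1\subset F\subset E$. Given $\alpha\in E^1$, choose a positive system of $E^0$ containing every $\beta\in E^0$ with $q(\beta,\alpha)<0$. Among all subsets of $E^0$, it minimizes $\sum q(\beta,\alpha)$. Its union with $E^1$ is a positive system of $\Phi$ containing $\alpha$. If $2\rho$ is the sum of that system, then $q(\mu,\alpha)\ge q(2\rho,\alpha)>0$.

(c) We have $\mathfrak n'\subset\mathfrak u\subset\mathfrak e$. For $X\in\mathfrak u$, the component $X_{\mathfrak m}$ lies in $\mathfrak n$ and is orthogonal to $\mathfrak t_0$. So it lies in $\mathfrak n'$, which gives the splitting of $\mathfrak u$.

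Now $\mathfrak g_{\mathbb C}=\mathfrak t_{\mathbb C}\oplus\mathfrak u\oplus\bar{\mathfrak u}$ shows that the solvable algebra $\mathfrak s_{\mathbb C}\oplus(\mathfrak u\cap\mathfrak h_{\mathbb C})$ has dimension $(\dim H+\operatorname{rk}H)/2$. It is therefore a Borel subalgebra of $\mathfrak h_{\mathbb C}$. It lies in $\mathfrak b$, so $\mathfrak b$ is adapted. It lies in $\mathfrak h_{\mathfrak n}$, so the orbit is closed. ∎

## 4. Points fixed by a subtorus of codimension one

The following is the key step.

**Proposition 3.** *Let $0\ne\xi\in\mathfrak s$ and $\mathfrak s'=\mathfrak s\cap\xi^\perp$. Suppose that $\mathfrak n\in Z$ is $\mathfrak s'$-stable and that $q(\xi,[\mathfrak n,\mathfrak n])=0$. Then $\mathfrak n$ is $S$-fixed.*

*Proof.* The derivation $D=-i\operatorname{ad}\xi$ is diagonalizable with real eigenvalues. Write $\mathfrak m_{\mathbb C}=\mathfrak m_>\oplus\mathfrak m_=\oplus\mathfrak m_<$ according to their signs. Conjugation exchanges $\mathfrak m_>$ and $\mathfrak m_<$.

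*Step 1: $\mathfrak n$ respects this decomposition.* Write $g=q(A\,\cdot,\cdot)$ on $\mathfrak m$. The operator $A$ is positive definite and commutes with $D$. For $X,Y\in\mathfrak n$,
$$g(A^{-1}DX,Y)=-iq(\xi,[X,Y])=0.$$
As $\mathfrak n$ is maximal isotropic, $A^{-1}D$ preserves it. The sums of the positive, zero and negative eigenspaces of $A^{-1}D$ are again $\mathfrak m_>$, $\mathfrak m_=$ and $\mathfrak m_<$. So $\mathfrak n$ is the sum of its intersections with these three spaces.

The limits $\mathfrak n_\pm=\lim_{\tau\to\pm\infty}e^{\tau D}\mathfrak n$ exist, lie in $Z$, and are $S$-fixed. By the splitting just proved,
$$
\mathfrak n_\pm\cap\mathfrak m_==\mathfrak n\cap\mathfrak m_=,\qquad\dim(\mathfrak n_+\cap\mathfrak m_>)=\dim(\mathfrak n_-\cap\mathfrak m_>).\tag{6}
$$
Since $(\mathfrak m_0)_{\mathbb C}\subset\mathfrak m_=$, the spaces $\mathfrak n$, $\mathfrak n_+$ and $\mathfrak n_-$ have the same intersection with $(\mathfrak m_0)_{\mathbb C}$. We may therefore apply §3 to $\mathfrak n_+$ and $\mathfrak n_-$ with the same $\mathfrak t$ and the same $\mathfrak a\subset\mathfrak n$. Denote the resulting data by $E_\pm$, $\mathfrak n'_\pm$ and $\mathfrak u_\pm$.

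*Step 2: a trace identity.* Let $\mathfrak f_\pm=\lim_{\tau\to\pm\infty}e^{\tau D}\mathfrak e(\mathfrak n)$. These are subalgebras. The limit of $e^{\tau D}\mathfrak h_{\mathfrak n}$ stabilizes $\mathfrak n_\pm$, so $\mathfrak n_\pm\subset\mathfrak f_\pm\subset\mathfrak e(\mathfrak n_\pm)$. The $\mathfrak f_\pm$ are $D$-stable and contain $\mathfrak s'_{\mathbb C}\oplus\mathfrak a$, so they are $\mathfrak t$-stable by $(*)$. Let $\mu_\pm\in\mathfrak t$ be the sums of their roots.

For $X\in\mathfrak s'_{\mathbb C}\oplus\mathfrak a$, the operator $\operatorname{ad}X$ preserves $\mathfrak e(\mathfrak n)$ and commutes with $D$. Its trace on $e^{\tau D}\mathfrak e(\mathfrak n)$ is therefore independent of $\tau$. Passing to the two limits gives $q(\mu_+,X)=q(\mu_-,X)$. The real vector $\mu_+-\mu_-$ is thus orthogonal to $\mathfrak s'\oplus\mathfrak t_0$. So $\mu_+-\mu_-=c\,\xi$ for some $c\in\mathbb R$. Proposition 2(b) now gives
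$$
c\,q(\xi,\alpha)=q(\mu_+,\alpha)+q(\mu_-,-\alpha)>0\qquad\text{for all }\alpha\in E^1_+\cap(-E^1_-).\tag{7}
$$

*Step 3: the two limits agree.* Put $U=\mathfrak n'_+\cap\mathfrak n'_-$ and $W=\mathfrak n'_+\cap\overline{\mathfrak n'_-}$. Sorting root spaces gives
$$\mathfrak u_+=(\mathfrak u_+\cap\mathfrak u_-)\oplus(\mathfrak u_+\cap\overline{\mathfrak u_-}).$$
By Proposition 2(c), each of these spaces is stable under projection to $\mathfrak m_{\mathbb C}$. Taking $\mathfrak m$-parts, and then exchanging the roles of $+$ and $-$, we get
$$
\mathfrak n_+=\mathfrak a\oplus U\oplus W,\qquad\mathfrak n_-=\mathfrak a\oplus U\oplus\overline W.
$$
All the summands are $D$-stable. By (4) and (7), $W$ lies entirely in $\mathfrak m_>$ or entirely in $\mathfrak m_<$. The two dimensions in (6) therefore differ by $\pm\dim W$. Hence $W=0$ and $\mathfrak n_+=\mathfrak n_-$.

The Plücker vectors of $\mathfrak n_+$ and $\mathfrak n_-$ are the highest and lowest $D$-eigencomponents of the Plücker vector of $\mathfrak n$. Since they are proportional, that vector is an eigenvector. So $\mathfrak n$ is $D$-stable. ∎

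**Corollary 4.** *If $\mathfrak n\in Z$ is fixed by a subtorus $S'\subset S$ of codimension one, then its $H_{\mathbb C}$-orbit is closed.*

*Proof.* Let $\xi$ span $\mathfrak s\cap(\mathfrak s')^\perp$. The centralizer of $S'$ in $\mathfrak h_{\mathbb C}$ is an orthogonal sum $\mathfrak s'_{\mathbb C}\oplus\mathfrak c$. Here either $\mathfrak c=\mathbb C\xi$, or $\mathfrak c\cong\mathfrak{sl}_2$ with Cartan subalgebra $\mathbb C\xi$. Put $\mathfrak d=\mathfrak c\cap\mathfrak h_{\mathfrak n}$.

The algebra $\mathfrak h_{\mathfrak n}$ is $S'$-stable and contains $\mathfrak s'_{\mathbb C}$, so its orthogonal projection to $\mathfrak c$ is $\mathfrak d$. By (1), the projection of $[\mathfrak n,\mathfrak n]$ to $\mathfrak c$ lies in $\mathfrak d$.

We may move $\mathfrak n$ by the connected subgroup with Lie algebra $\mathfrak c$, because it commutes with $S'$. There are two cases.

* If $\mathfrak d$ contains a nonzero semisimple element, we can arrange that $\xi\in\mathfrak d$. Then $\mathfrak n$ is $S$-fixed.
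* Otherwise $\mathfrak d$ is zero or a nilpotent line in $\mathfrak{sl}_2$, and we can arrange that $\mathfrak d\perp\xi$. Then $\mathfrak n$ is $S$-fixed by Proposition 3.

In both cases Proposition 2(c) applies. ∎

## 5. Proof of Theorem A

The next lemma uses an elementary form of the slice at a highest weight vector, as in the local structure theorem of [BLV].

**Lemma 5.** *Let $V$ be a finite-dimensional unitary $H$-module, and let $X\subset\mathbb P(V)$ be closed and $H_{\mathbb C}$-stable. Suppose that every point of $X$ fixed by a codimension-one subtorus of $S$ has a closed $H_{\mathbb C}$-orbit. Then every $H_{\mathbb C}$-orbit in $X$ is closed.*

*Proof.* Let $[x]\in X$. We may assume that $Hx$ spans $V$. Choose a linear functional $\phi$ that separates the weights of $V$ and vanishes on no root of $H$. It defines positive roots. Let $\lambda$ be the weight of $V$ maximizing $\phi$.

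Replace $x$ by a point of $Hx$ at which the norm of the weight component $x_\lambda$ is maximal. Then $y=x_\lambda$ is a nonzero highest weight vector. Let $Y$ be a negative root vector, so that $\bar Yy=0$. Differentiating the norm along $Y+\bar Y\in\mathfrak h$ gives $\operatorname{Re}\langle x,Yy\rangle=0$. Applying this to $iY$ as well, we obtain
$$
\langle x,Yy\rangle=0\quad\text{for every negative root vector }Y.\tag{8}
$$

If $x=y$, the orbit is closed. Suppose that $x\ne y$. The convex hull of the weights occurring in $x$ then has an edge $\epsilon$ with endpoint $\lambda$. Put $x'=\sum_{\nu\in\epsilon}x_\nu$, so that $x'\ne y$. The point $[x']$ lies in $\overline{S_{\mathbb C}[x]}\subset X$ and is fixed by a codimension-one subtorus. Its orbit is therefore closed. That orbit contains $[y]$, because $[y]\in\overline{S_{\mathbb C}[x']}$.

In the Bruhat decomposition of $H_{\mathbb C}[y]$ under the negative Borel subgroup, only the open cell has points with nonzero $\lambda$-component. Hence
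$$x'=\exp\Big(\sum_\beta Y_\beta\Big)y,\qquad Y_\beta\in\mathfrak h_{-\beta},$$
where $\beta$ runs over the positive roots with $\mathfrak h_{-\beta}\,y\ne0$. Since $x'\neq y$, some $Y_\beta$ is nonzero. Choose one with $\phi(\beta)$ minimal. Then $x'_{\lambda-\beta}=Y_\beta y\neq0$. Every nonzero weight component of $x'$ is a weight component of $x$, so $x_{\lambda-\beta}=Y_\beta y$. This contradicts (8). ∎

*Proof of Theorem A.* Apply Lemma 5 and Corollary 4 to $Z\subset\mathbb P(\Lambda^d\mathfrak m_{\mathbb C})$. Every $H_{\mathbb C}$-orbit in $Z$ is closed. It is therefore a flag manifold $H/K$ with $K$ connected, and it contains an $S$-fixed point $\mathfrak n$. Together with Proposition 2(c) and §2, this proves the description of $Z$.

The orbit $G/K=G\times_H(H/K)$ contains the horizontal directions and has complex fibres, so it is $\mathcal J$-invariant. Its $(0,1)$-space at $\mathfrak n$ is $\mathfrak e(\mathfrak n)/\mathfrak k_{\mathbb C}$. As $\mathfrak e(\mathfrak n)$ is a subalgebra, the structure is integrable.

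In the notation of §3, $\mathfrak p=\mathfrak t_{\mathbb C}\oplus\mathfrak g_E$ is parabolic. Write $G_{\mathbb C}/P=G/L$. By (3), $\mathfrak l=\mathfrak k\oplus\mathfrak t_0$, and $\mathfrak k$ is an ideal of $\mathfrak l$. So $L/K$ is a torus of real dimension $2r$, and $\mathfrak a$ makes it a complex torus. Since $L$ normalizes $\mathfrak e(\mathfrak n)$ and $\mathfrak a\subset\mathfrak e(\mathfrak n)$, the free right action of $L/K$ on $G/K$ is holomorphic. The quotient is $G/L$ with $(0,1)$-space $\mathfrak p/\mathfrak l_{\mathbb C}$, which is $G_{\mathbb C}/P$. ∎

**Remarks.**

1. The complement $\mathfrak m=\mathfrak h^\perp$ cannot be replaced by an arbitrary reductive complement. Let $G=G_1\times S^1$, with $G_1$ semisimple of even dimension. Let $H$ be the graph of a nontrivial homomorphism $S^1\to G_1$, and take $\mathfrak m=\mathfrak g_1$ with a bi-invariant metric. Then (1) describes all orthogonal left-invariant complex structures on $G_1$, and some of their $H$-orbits are circles.
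2. Integrability is needed for the conclusion even when $r=0$. The graph of the nearly Kähler structure of $S^6=G_2/SU(3)$ is a $\mathcal J$-invariant orbit but not a flag manifold. So part (i) of [Bu, Theorem 1.1], which we have not used, should be read with an integrability hypothesis.

## 6. Components and singularities

### Proof of Theorem B

By §2, the spaces $\mathfrak b\cap\mathfrak m_{\mathbb C}$ and $\mathfrak u\cap\mathfrak m_{\mathbb C}$ have constant dimension for $\mathfrak b\in\mathcal F$, so they form vector bundles. Regard $\mathfrak a$ as an $r$-dimensional subspace of their quotient. If its preimage is $g$-isotropic, then $\mathfrak a\cap\bar{\mathfrak a}=0$ holds automatically. Thus $\mathcal P=\bigsqcup_C\mathcal P_C$ is a closed subvariety of a Grassmann bundle over $\mathcal F$.

Let $Z^B\subset Z$ be the subvariety of $\mathfrak b_H$-stable points. By (2), the map $(\mathfrak b,\mathfrak a)\mapsto\mathfrak n(\mathfrak b,\mathfrak a)$ is a morphism $\mathcal P\to Z^B$.

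This morphism is surjective. Indeed, for $\mathfrak n\in Z^B$, Proposition 2 gives $\mathfrak n=\mathfrak n(\mathfrak b,\mathfrak a)$ with $\mathfrak b\cap\mathfrak h_{\mathbb C}$ a Borel subalgebra of $\mathfrak h_{\mathfrak n}$. An element of the stabilizer of $\mathfrak n$ in $H$ conjugates that subalgebra to $\mathfrak b_H$.

It is an isomorphism. No root vanishes on $\mathfrak s_{\mathbb C}\oplus\mathfrak a$, so (2) gives
$$\mathfrak u=[\mathfrak b_H+\mathfrak n,\mathfrak b_H+\mathfrak n],\qquad\mathfrak b=\mathfrak u^\perp,\qquad\mathfrak a=\mathfrak n/(\mathfrak u\cap\mathfrak m_{\mathbb C}).$$
These constructions have constant rank, so they define an inverse morphism.

The quotients $\mathfrak b/\mathfrak u$ are canonically and isometrically identified with one another (the abstract Cartan algebra). Consider the map $\iota_{\mathfrak b}:\mathfrak s\to\mathfrak b/\mathfrak u$. Its central component is constant. Its composition with any root is one of the finitely many weights of $\mathfrak s$ on $\mathfrak g_{\mathbb C}$. So $\iota_{\mathfrak b}$ is constant on each $C$. In particular $\lambda_C$ is well defined, and by (2) it is the weight of the line $\Lambda^d\mathfrak n(\mathfrak b,\mathfrak a)$.

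Write the isotypic component of $\Lambda^d\mathfrak m_{\mathbb C}$ with highest weight $\lambda_C$ as $V_C\otimes U_C$, where $V_C$ is irreducible with highest weight vector $v$. Then $\mathcal P_C$ is embedded in $\mathbb P(v\otimes U_C)$. The union of the $H$-orbits through it is the Segre image of $H[v]\times\mathcal P_C=H/K_C\times\mathcal P_C$. By Theorem A, every orbit in $Z$ contains exactly one point of $Z^B$. This proves the decomposition.

(1) The space $(\mathfrak b\cap\mathfrak m_{\mathbb C})/(\mathfrak u\cap\mathfrak m_{\mathbb C})$ is the orthogonal complement of $\iota_{\mathfrak b}(\mathfrak s)$ in $\mathfrak b/\mathfrak u$. Over $C$ it is thus a fixed nondegenerate quadratic space of dimension $2r$. For $g=q|_{\mathfrak m}$, the space $\mathfrak n(\mathfrak b,\mathfrak a)$ is isotropic exactly when $\mathfrak a$ is.

(2) If $r=0$, then $\mathfrak u\cap\mathfrak m_{\mathbb C}$ is a sum of root spaces of $S$ containing no opposite pair. It is therefore isotropic for every invariant metric. The set $\mathcal F$ consists of the positive systems of $G$ containing a given positive system of $H$. There are $|W_G|/|W_H|$ of these, and this number is $\chi(M)$ by the Hopf–Samelson formula.

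(3) If $Z\ne\emptyset$, it has an $S$-fixed point, and the algebra $\mathfrak n_0$ of §3 is as required. Conversely, let $\mathfrak n_0$ be such a subalgebra. Choose $\eta\in\mathfrak s$ on which no nonzero $S$-weight of $\mathfrak g_{\mathbb C}$ vanishes, and let $\mathfrak g_>$ be the sum of the positive eigenspaces of $-i\operatorname{ad}\eta$. Then $\mathfrak n=\mathfrak n_0\oplus(\mathfrak g_>\cap\mathfrak m_{\mathbb C})$ is maximal isotropic, by $S$-invariance of $g$. Since $\mathfrak s_{\mathbb C}\oplus\mathfrak n_0\oplus\mathfrak g_>$ is a subalgebra, $\mathfrak n\in Z$. ∎

### Proof of Theorem C

We use Mnëv–Sturmfels universality in the form proved by Lee and Vakil [LV, Theorem 1.3 and §2.1]. An *incidence scheme* parametrizes distinct marked points and distinct marked lines in $\mathbb P^2$, with prescribed incidences and non-incidences. The first four points are a fixed projective frame, each line contains at least three marked points, and any two lines meet in a marked point. The theorem says that every point of a scheme of finite type over $\mathbb Z$ lies in the image of a smooth morphism from an incidence scheme.

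Take such a scheme $X$ for $(Y,y)$, with $k$ marked points. Let $\Sigma$ consist of the sets $I\subset\{1,\dots,k\}$, with $|I|\geq2$, whose points lie on a common marked line. Define
$$
R_\Sigma=\{(\ell_1,\dots,\ell_k)\text{ distinct lines in }\mathbb P^2:\ (\ell_i)_{i\in I}\text{ are concurrent for each }I\in\Sigma\}.
$$
In $X$, the marked points determine the marked lines, and the non-incidence and distinctness conditions are open. By projective duality, an open subset of $R_\Sigma$ is therefore isomorphic to $PGL_3\times(X_{\mathbb C})_{\rm red}$. So $R_\Sigma$ has the required singularity. Adding an unconstrained line if necessary, we may take $k$ odd, which makes $M_k$ even-dimensional.

By Theorem B(1), it remains to find an open subset of $\mathcal F$ that is a bundle over $R_\Sigma$ with smooth fibre. We encode the incidences by multigraded submodules; a similar device is used for Quot schemes in [Sch].

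Here $\mathcal F$ is the variety of complete flags of $\mathfrak b_H$-submodules of $(\mathbb C^2)^{\otimes k}\otimes\mathbb C^3$. The weight spaces are copies $V_I$ of $\mathbb C^3$, indexed by the set $I$ of tensor positions carrying the lowest weight vector. The $i$-th raising operator maps $V_I$ identically to $V_{I\setminus\{i\}}$ if $i\in I$, and kills it otherwise. A submodule is thus a family of subspaces $U_I\subset\mathbb C^3$ such that
$$
U_I\subset U_J\quad\text{whenever }J\subset I.\tag{9}
$$

An $S$-stable complete flag consists of a complete flag $p_I\subset\ell_I\subset\mathbb C^3$ for each $I$, together with a word recording which $U_I$ grows at each step. Each $I$ occurs three times in the word. Fixing the word selects an open and closed subset of $\mathcal F$. We choose the following word:

1. the empty set, three times;
2. each singleton, twice;
3. each $I\in\Sigma$ once, in order of nondecreasing size;
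4. all remaining occurrences, in order of nondecreasing size.

In stages 1, 2 and 4, whenever $U_I$ grows, every $U_J$ with $J\subsetneq I$ already equals $\mathbb C^3$. So (9) imposes nothing there. In stage 3 it imposes exactly the following, for each $I\in\Sigma$:
$$p_I\subset\ell_{\{i\}}\ \ (i\in I),\qquad p_I=p_J\ \ (J\subset I,\ |J|\ge2).$$

Restrict to the open set where the $\ell_{\{i\}}$ are distinct. There these conditions say that $(\ell_{\{i\}})_i\in R_\Sigma$ and that each $p_I$, for $I\in\Sigma$, is the point of concurrence. The remaining data are free: a point on each $\ell_{\{i\}}$, a line through each $p_I$ with $I\in\Sigma$, and a complete flag for every other $I$. This open set is therefore a locally trivial bundle over $R_\Sigma$ whose fibre is a product of flag manifolds. ∎

## 7. Applications

### Outer 3-symmetric spaces

The irreducible compact simply connected 3-symmetric spaces with $r>0$ are those in the table below ([WG]; see [Bu, §7]). Here $L$ is a compact simply connected simple group with maximal torus $T_L$.

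**Corollary 6.** *For each of these spaces and every invariant metric, $Z$ is a disjoint union of $|\mathcal F|$ copies of $H/K\times O(2r)/U(r)$, with the following data.*

| $M$ | $r$ | $\lvert\mathcal F\rvert$ | twistor fibre $H/K$ |
|---|---|---|---|
| $L^3/\Delta L$ | $\operatorname{rk}L$ | 1 | $L/T_L$ |
| $Spin(8)/G_2$ | 1 | 1 | the quadric $Q^5$ |
| $Spin(8)/PSU(3)$ | 1 | 2 | $SU(3)/T^2$ |

*In particular, $\mathcal Z$ has two, two and four connected components respectively.*

*Proof.* For $L^3/\Delta L$, the only Borel subalgebra containing $\Delta\mathfrak b_L$ is $\mathfrak b_L^{\oplus3}$. The weight $\lambda=4\rho_L$ is regular.

For $G_2$, a regular nilpotent element has Jordan type $(7,1)$ on $\mathbb C^8$. It is thus regular in $\mathfrak{so}_8$ and lies in a unique Borel subalgebra. The module $\mathfrak m_{\mathbb C}$ is twice the seven-dimensional module, whose highest weight we call $\omega_1$. This gives $\lambda=4\omega_1$, so the fibre is $Q^5\subset\mathbb P^6$.

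For $PSU(3)$, the points of $\mathcal F$ are the $\mathfrak b_H$-stable isotropic flags $F_1\subset F_2\subset F_3$ in $\mathbb C^8=\mathfrak{sl}_3$. Let $\alpha_1,\alpha_2$ be the simple roots and $\theta=\alpha_1+\alpha_2$. A three-dimensional submodule other than $[\mathfrak b_H,\mathfrak b_H]$ contains one of the lines $\ker\alpha_i\subset\mathfrak s_{\mathbb C}$, and these lines are not isotropic. So $F_3=[\mathfrak b_H,\mathfrak b_H]$, $F_1=\mathfrak h_\theta$, and $F_2=\mathfrak h_\theta\oplus\mathfrak h_{\alpha_i}$ with $i=1$ or $2$. For $i=1$,
$$\lambda=(6\theta+4\alpha_1+2\alpha_2)-2\theta=8\alpha_1+6\alpha_2,$$
which is regular. The case $i=2$ is symmetric.

In all three cases $\mathfrak m_0$ is abelian, and each $\mathfrak b\in\mathcal F$ is defined by a generic dominant element of $\mathfrak s$. In the last case the two choices are $\alpha_1>\alpha_2$ and $\alpha_2>\alpha_1$. Hence, for every invariant metric $g$, the space $\mathfrak u\cap\mathfrak m_{\mathbb C}$ is $g$-isotropic and $g$-orthogonal to $\mathfrak m_0$. The only remaining condition is that $\mathfrak a\subset(\mathfrak m_0)_{\mathbb C}$ be isotropic. Now apply Theorem B. ∎

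### Hermitian structures in equal rank

Burstall, Muškarov, Grantcharov and Rawnsley [BMGR] used the zero set to prove that an orthogonal complex structure on an inner symmetric space of compact type is invariant. Their approach now extends as follows.

**Corollary 7.** *Let $r=0$ and let $g$ be any invariant metric. Let $J$ be an integrable $g$-orthogonal complex structure on $M$ such that $\nabla_XY$ has type $(0,1)$ for all vector fields $X,Y$ of type $(0,1)$. Then $J$ is $G$-invariant, and $(M,J)$ is a flag manifold.*

For a normal metric, the condition on $\nabla$ says that the torsion 3-form has no $(3,0)$-part. It is automatic on a symmetric space.

*Proof.* The condition says that $J$ defines a holomorphic section $\sigma$ of the twistor space. With integrability, it implies that the torsion and curvature of $\nabla$, evaluated on $(0,1)$-vectors, have type $(0,1)$. So $\sigma$ takes values in a component of $\mathcal Z$. By Theorem B(2) this component is a flag manifold $G/K$. Pulling back a Kähler form gives a Kähler form $\omega$ on $(M,J)$.

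The class of $\omega$ has a $G$-invariant closed representative. Since $\mathfrak h$ has full rank, it contains the centre of $\mathfrak g$. By Whitehead's lemma the representative is $\omega_\xi=q(\xi,[\cdot,\cdot])$, with $\xi$ centralizing $\mathfrak h$ and hence lying in the centre of $\mathfrak h$.

Each $\mathfrak n\in Z$ is a sum of root spaces, with no opposite pair, for some maximal torus of $H$. The Lie algebra of that torus contains $\xi$. So $\omega_\xi$ has type $(1,1)$ for $J$. By the $\partial\bar\partial$-lemma, $\omega_\xi=\omega+i\partial\bar\partial f$ for a real function $f$.

At a minimum of $f$ the form $\omega_\xi$ is positive. For the corresponding $\mathfrak n$, the numbers $q(\xi,\alpha)$ therefore have the same strict sign for all roots $\alpha$ of $\mathfrak n$. So $\mathfrak n$ is the sum of all eigenspaces of $-i\operatorname{ad}\xi$ on $\mathfrak m_{\mathbb C}$ with that sign, and it is $H$-invariant. Thus $K=H$, and $\sigma$ is the inverse of the equivariant bijection $G/K\to M$. ∎
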